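# The exact minimax risk of clustering in Gaussian hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax clustering risk in the symmetric two-state Gaussian hidden Markov model up to a factor $1+o(1)$. The dimension is arbitrary, and the chain may mix arbitrarily slowly provided that the expected number of transitions diverges. The risk is given by a scalar fixed-point equation and is attained in polynomial time, so the model has no statistical–computational gap. We deduce the sharp threshold for beating random guessing, explicit leading constants, and the exact-recovery threshold to additive precision $O(1)$.

## 1. Introduction

We observe the $d\times n$ matrix $X$ with columns
$$X_i=\eta_i\theta+\xi_i,\qquad \xi_i\overset{\rm iid}{\sim}\mathcal N(0,I_d).$$
Here $\eta$ is a stationary Markov chain on $\{\pm1\}$, independent of the noise, with flip probability $\delta\in(0,1/2]$. The fraction of misclustered points and the minimax risk are
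$$\operatorname{err}(\hat\eta)=\tfrac12\Big(1-\frac{|\langle\hat\eta,\eta\rangle|}{n}\Big),\qquad \Psi=\inf_{\hat\eta}\sup_{\|\theta\|^2\ge a}\mathbb E\operatorname{err}(\hat\eta).$$
Estimators may be randomized. We write $\bar\Phi$ for the Gaussian tail and put
$$\alpha=\frac dn,\quad r^2=\frac{a^2}{a+\alpha},\quad N=n\delta,\quad \nu=nr^2,\quad \rho=1-2\delta,\quad \chi=\frac{1+\rho^2}{1-\rho^2}\in\Big[\frac1{3\delta},\frac1{2\delta}\Big].$$

### Previous results

The best known bounds are due to Kaddouri and Ndaoud [1]. For $N\gtrsim\log n$, and up to an additive $Ce^{-cN}$ in their adaptive upper bounds, they show:

- $\Psi\asymp\min(1,\delta/r^2)$ for $r\le1$;
- $\delta\bar\Phi((1+o(1))r)\lesssim\Psi\lesssim\delta\bar\Phi((1-o(1))r)$ as $r\to\infty$;
- the exact-recovery threshold is $r^2=(2+o(1))\log N$.

These bounds leave a gap ranging from a constant factor to $e^{o(r^2)}$. They do not determine when clustering first beats chance. Earlier work treats independent labels [2], strongly mixing chains [3], and rates for estimating $\theta$ [4].

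For independent labels and errors of constant order, exact asymptotics are known [5–7]. For general dependent priors in the proportional regime, Aubin et al. [8] give a variational formula for the mutual information. Such a formula does not decide whether efficient algorithms are optimal, and it does not cover $\delta\to0$ or vanishing risks. The factor $\chi$ also appears in a predicted threshold for dynamic block models [9].

### New results

Consider the *scalar model* $y_i=\sqrt\gamma\,\eta_i+z_i$, $i\in\mathbb Z$, with i.i.d. standard Gaussian $z_i$. With $m=\mathbb E[\eta_0\mid y]$, set
$$M(\gamma)=\mathbb E m^2,\qquad R(\gamma)=\tfrac12(1-\mathbb E|m|),\qquad \Gamma(q)=\frac{a^2q}{aq+\alpha}.$$
Thus $R$ is the error of the forward–backward smoother. Both $M$ and $R$ depend on $\delta$. Let $\gamma_*\in[0,r^2]$ be the largest solution of
$$\gamma=\Gamma(M(\gamma)).$$
We show that there is at most one positive solution. It exists exactly when $\lambda:=a^2\chi/\alpha>1$.

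**Theorem 1.** *Let $d,\delta,a$ depend arbitrarily on $n$, with $n\delta\to\infty$ and $r^2\le n^{o(1)}$. Then*
$$\Psi=(1+o(1))\,R(\gamma_*),$$
*and a polynomial-time estimator attains this risk.*

The restriction on $r$ excludes only risks smaller than every power of $n$.

**Theorem 2 (adaptation).** *There is a polynomial-time estimator, whose only inputs are $X$ and a number $L$, with the following property. If $n\delta\ge L\to\infty$, then uniformly in $d,\delta,\theta$,*
$$\mathbb E\operatorname{err}\le(1+o(1))R(\gamma_*)+\exp(-L^{1/12}),\tag{1}$$
*where $\gamma_*$ is evaluated at $a=\|\theta\|^2$.*

The remainder is weaker than that of [1], but it is smaller than every power of $n$ for $L=\log^{13}n$.

**Corollary 3.** *Under the hypotheses of Theorem 1:*

**(a)** *$\limsup\Psi<1/2$ if and only if $\liminf a/\delta>0$ and $\liminf\lambda>1$. In particular, for $d\gtrsim n\delta$ there is a sharp transition at*
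$$\|\theta\|^4=\frac dn\cdot\frac{2\delta(1-\delta)}{1-2\delta(1-\delta)}.$$

**(b)** *If $\delta\to0$ and $\gamma_*/\delta\to s\in(0,\infty)$, then $\Psi\to\frac12(1-\mathbb E\max(|x|,|x'|))$. Here $x,x'$ are independent, with density proportional to $(1-x^2)^{-2}e^{-2/(s(1-x^2))}$ on $(-1,1)$.*

**(c)** *If $\delta\ll r^2\ll1$, then $\Psi\sim(\log2)\,\delta/r^2$.*

**(d)** *If $r\to\infty$, then with $\vartheta=\log\frac{1-\delta}\delta$,*
$$\Psi\sim2\delta(1-\delta)\big(1+e^{-\vartheta^2/(2r^2)}\big)\bar\Phi(r).$$

**(e)** *Exact recovery, meaning $n\Psi\to0$, holds if and only if*
$$r^2-2\log(n\delta)+\log\log(n\delta)\to+\infty.$$

### Method

The proof has three main ingredients.

1. An inequality makes the fixed point unique and stable, uniformly in $\delta$ (Lemma 6). It builds on the stringy-tree lemma [10], which Yu and Polyanskiy [11] used for a different uniqueness problem.
2. A cavity argument gives the lower bound at every aspect ratio (Proposition 9). It uses the devices of pinning and stochastic localization [12].
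3. One Gaussian matrix can simulate two independent ones, one for left and one for right multiplication (Lemma 10). This variant of Bolthausen's conditioning [13] replaces the Onsager correction of approximate message passing. It lets us follow the iteration from a random start, as [14] does for independent labels in a symmetric model.

All asymptotic statements concern sequences with $N\to\infty$, and we pass to subsequences freely. Constants may depend on the constants implicit in hypotheses such as $r^2\asymp\delta$. We use standard Gaussian concentration, Gaussian matrix bounds, and the inequalities of Bernstein, Dudley and Davis–Kahan [15].

## 2. The scalar model

The function $M$ is nondecreasing, $R$ is nonincreasing, and
$$\tfrac12(1-\sqrt M)\le R\le\tfrac12(1-M),\qquad 1-M\le4R.\tag{2}$$
For a field $h$ on a finite interval, let $\mathsf m(h)$ be the mean of $\eta$ under the law of the chain tilted by $e^{\langle h,\eta\rangle}$. The posterior mean is $\mathsf m(\sqrt\gamma y)$, and it is computable in linear time. Let $\Sigma=(\rho^{|i-j|})$, so that $\|\Sigma\|\le1/\delta$, and let $\beta=\rho e^{-\gamma/2}$.

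**Lemma 4.**

(a) *The map $\mathsf m$ is $1/\delta$-Lipschitz in Euclidean norm.*

(b) *Let $I=\{j:i-k<j<i+k'\}$ and $\sigma(y_I)\subset\mathcal F\subset\sigma(y,\eta_{I^c})$. Then*
$$\mathbb E\big|\mathbb E[\eta_i\mid\mathcal F]-\mathbb E[\eta_i\mid y_I]\big|\le\beta^k+\beta^{k'}.$$

(c) *Replacing $\delta$ by $\delta'\le1/2$ changes the tilted log-odds at any site by at most $2|\log\frac{\delta'}{1-\delta'}-\log\frac\delta{1-\delta}|$.*

*Proof.* (a) Fix $i\le j$ and absorb the fields outside $[i,j]$ into $h_i$ and $h_j$. Let $Z=\mathbb E\exp(\sum_{l=i}^jh_l\eta_l)\ge1$. The tilted joint law of $(\eta_i,\eta_j)$ is $(2Z)^{-1}$ times a product of $j-i$ transition matrices and of diagonal matrices of determinant one. The covariance is four times its determinant, so
$$\operatorname{Cov}_h(\eta_i,\eta_j)=\rho^{j-i}/Z^2\in[0,\rho^{j-i}].\tag{3}$$
This covariance matrix is the Jacobian of $\mathsf m$, which proves (a).

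(b) By Jensen's inequality and the Markov property, it suffices to reveal $\eta_{i-k}$ and $\eta_{i+k'}$ in turn. Revealing a sign changes the conditional mean of $\eta_i$, in conditional $L^1$ norm, by the absolute conditional covariance.

Consider $\eta_{i+k'}$, the other side being symmetric. Condition on the information to the left of $i$, which induces a field $u$ at $i$. Then $(y_i,\dots,y_{i+k'-1})$ has density $e^{-k'\gamma/2}Z/\cosh u$ with respect to the standard Gaussian. By (3) and $Z\ge1$, the expected covariance is at most $\beta^{k'}$.

(c) Put $\kappa=\delta/(1-\delta)$. Each of the two messages entering a site is obtained by alternately adding fields and applying $f(x)=\log\frac{e^x+\kappa}{\kappa e^x+1}$. With $A=\frac\kappa{e^x+\kappa}$ and $B=\frac{\kappa e^x}{\kappa e^x+1}$, we have $\partial_xf=1-A-B\ge0$ and $\partial_{\log\kappa}f=A-B$. By induction, each message is 1-Lipschitz in $\log\kappa$. ∎

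Suppose two scalar models on $w$ sites have signal strengths $\gamma$ and $\gamma'$, and put $s=|\sqrt\gamma-\sqrt{\gamma'}|\sqrt w$. Given $\eta$, the log-likelihood ratio is $\mathcal N(s^2/2,s^2)$. Hence, for every event $E$ and every $t>0$,
$$\mathbb P_{\gamma'}(E)\le e^{st+s^2/2}\,\mathbb P_\gamma(E)+e^{-t^2/2}.\tag{4}$$

**Lemma 5.** *Let $\gamma\gtrsim\delta$ and $\Lambda=\Lambda(\gamma)=1+\gamma+\log(1+\gamma/\delta)$.*

(a) *$R(\gamma)\gtrsim\frac\delta{\gamma\wedge1}\bar\Phi(\sqrt\gamma)$ and $e^{-C\Lambda}\le R(\gamma)\le Ce^{-c\Lambda}$.*

(b) *If $\Lambda\,|\gamma'/\gamma-1|\to0$, then $R(\gamma')\sim R(\gamma)$.*

*Proof.* (a) Reveal $\eta_{\pm k}$, where $k=\lceil1/(\gamma+\delta)\rceil$. These labels differ with probability $\gtrsim k\delta$. In that case $\eta_0$ is uniform, and the Bayes error is at least $\bar\Phi(\sqrt{(2k-1)\gamma})$. Either $k=1$ or $(2k-1)\gamma\le3$, which gives the lower bounds.

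The sign of $y_0+\dots+y_{k-1}$ errs with probability at most $(k-1)\delta+e^{-k\gamma/2}$. Taking $k=1$ and $k=\lceil(\gamma\delta)^{-1/2}\rceil$ gives $R\le\min(e^{-\gamma/2},2\sqrt{\delta/\gamma})$.

(b) Let $\epsilon=|\gamma'/\gamma-1|$ and choose $t$ with $\Lambda\ll t^2\ll1/\epsilon$. By Lemma 4(b), restricting to $|j|<\lceil t^2/\gamma\rceil$ changes both risks by $O(e^{-t^2/3})=o(R(\gamma))$. On this window, apply (4) in both directions with $s=O(\epsilon t)$. ∎

**Lemma 6.** *For all $\delta\in(0,1/2]$, $\gamma>0$ and $t\in(0,1]$,*
$$\frac{\chi\gamma}{1+\gamma/\delta}\le M(\gamma)\le\chi\gamma,\qquad \frac{M(t\gamma)}t\ge M(\gamma)+\frac{(1-t)^3}6M(\gamma)^2.\tag{5}$$
*In particular, $M(\gamma)/\gamma$ decreases and $M$ is $\chi$-Lipschitz.*

*Proof.* Represent a symmetric experiment on a uniform sign by the law of its posterior mean $x$. Combining conditionally independent experiments gives the law $x\oplus x'$ defined by
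$$\mathbb Ef(x\oplus x')=\mathbb E\Big[(1+xx')f\Big(\frac{x+x'}{1+xx'}\Big)\Big],$$
with $x,x'$ independent on the right. For convex $f$, the integrand is convex in each variable. Thus $\oplus$ preserves the convex order $\preceq$.

We first prove the stringy-tree inequality of [10]:
$$\phi\,(x\oplus x')\preceq(\phi x)\oplus(\phi x'),\qquad0<\phi\le1.\tag{6}$$
For symmetric laws, it suffices to compare $\mathbb E\max(|\cdot|,s)$ for $s\ge0$. Given $|x|=p$ and $|x'|=q$,
$$\begin{aligned}\mathbb E\max(|x\oplus x'|,s)&=\tfrac12\max\{p+q,s(1+pq)\}+\tfrac12\max\{|p-q|,s(1-pq)\}\\&=\max\big\{p\vee q,\ \tfrac12(p+q+s(1-pq)),\ s\big\}.\end{aligned}\tag{7}$$
For the two sides of (6), the first and third entries agree. The middle entries are $\frac12(\phi p+\phi q+s(1-pq))$ and $\frac12(\phi p+\phi q+s(1-\phi^2pq))$. This proves (6).

Let $g_\gamma$ be the law for one Gaussian observation. By the central limit theorem, it is the limit of the $k$-fold $\oplus$-power of the uniform law on $\pm\sqrt{\gamma/k}$. Hence (6) gives $\sqrt t\,g_\gamma\preceq g_{t\gamma}$.

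Split the observation at site $0$ into two observations of strength $\gamma/2$. Then $m$ has law $x_\gamma\oplus x_\gamma$, where
$$x_\gamma=g_{\gamma/2}\oplus\rho\big(g_\gamma\oplus\rho(g_\gamma\oplus\cdots)\big).\tag{8}$$
Induction with (6) and martingale convergence give $\sqrt t\,x_\gamma\preceq x_{t\gamma}$. Let $P,Q$ be independent copies of $x_\gamma^2$. Computing second moments,
$$M(\gamma)=\mathbb EF(P,Q),\qquad M(t\gamma)\ge\mathbb EF(tP,tQ),\qquad F(P,Q)=\frac{P+Q-2PQ}{1-PQ}\le P+Q.$$
Direct differentiation gives
$$-\frac d{dt}\frac{F(tP,tQ)}t=\frac{2PQ(1-tP)(1-tQ)}{(1-t^2PQ)^2}\ge2PQ(1-t)^2.$$
Integrate from $t$ to $1$ and use $\mathbb EP\ge M(\gamma)/2$. This proves the second claim.

The bound $F\le P+Q$ gives $\mathbb Eg_\gamma^2\le\gamma$, and then $M\le\gamma\sum_k\rho^{2|k|}=\chi\gamma$. Finally, $S=\sum_k\rho^{|k|}y_k$ satisfies $\mathbb E\eta_0S=\sqrt\gamma\chi$ and $\mathbb ES^2\le\chi(1+\gamma/\delta)$. Cauchy–Schwarz gives the lower bound on $M$. ∎

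Put $\Theta(\gamma)=\Gamma(M(\gamma))/\gamma$. Since $\Gamma(q)/q$ decreases, (5) gives
$$\Theta(0+)=\lambda,\qquad\Theta(t\gamma)\ge\big(1+\tfrac16(1-t)^3M(\gamma)\big)\Theta(\gamma).\tag{9}$$
This proves the existence and uniqueness claims for the positive fixed point. Note also that $\gamma_*$ is nondecreasing in $a$.

**Lemma 7.**

(a) *Let $r^2\lesssim\delta$. For each $\epsilon>0$ there is a constant $\kappa>0$ such that $\Theta\le1-\kappa$ on $[\gamma_*+\epsilon\delta,\infty)$ and $\Theta\ge1+\kappa$ on $(0,\gamma_*-\epsilon\delta]$. Multiplying $a$ and $\alpha$ by factors $1+o(1)$ changes $\gamma_*$ by $o(\delta)$. Any change of $o(\delta)$ in $\gamma_*$ changes $R(\gamma_*)\asymp1$ by $o(1)$.*

(b) *If $r^2/\delta\to\infty$, then $R(\gamma_*)\sim R(r^2)$.*

*Proof.* (a) The first claim follows from (9) and $M(\gamma)\gtrsim1\wedge(\gamma/\delta)$. The perturbation multiplies $\Theta$ uniformly by $1+o(1)$, which gives the second. For the third, use Lemma 5 if $\gamma_*\asymp\delta$, and (2) and (5) if $\gamma_*/\delta\to0$.

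(b) We have $\Gamma(q)\ge qr^2$ and $M(r^2/2)\to1$, so $\gamma_*\ge r^2/2$. Therefore
$$1-\gamma_*/r^2\le1-M(\gamma_*)\le4R(r^2/2)\le Ce^{-c\Lambda(r^2)}.$$
Apply Lemma 5(b). ∎

## 3. The lower bound

Throughout this section, assume the hypotheses of Theorem 1.

**Proposition 8.** *If $r^2\gtrsim\delta$, then $\Psi\ge(1-o(1))R(r^2)$.*

*Proof.* Here $\nu\to\infty$ and $\Lambda(r^2)\le\nu^{o(1)}$. By Lemma 5, additive errors $e^{-\nu^c}$ and relative changes $\nu^{-c}$ in $r^2$ are negligible. Put $k=\lceil\nu^{1/10}/r^2\rceil$, $w=2k-1$ and $\epsilon=\sqrt{w/n}\to0$. Let $I_i=\{j:|j-i|<k\}$.

*Removing the global sign.* Let $\psi$ clip to $[-1,1]$, and set
$$T_i=\hat\eta_i\,\psi\Big(\frac1{\epsilon n}\sum_{j\notin I_i}\hat\eta_j\eta_j\Big).$$
If $|\langle\hat\eta,\eta\rangle|\ge2\epsilon n$, then $\frac1n\sum_i\frac{1-T_i\eta_i}2=\operatorname{err}$. Otherwise this average is at most $(1+\epsilon)/2$, while $\operatorname{err}\ge1/2-\epsilon$. So the average is always at most $(1+o(1))\operatorname{err}$. It therefore suffices to bound from below the Bayes error for $\eta_i$ given $(X,\eta_{I^c})$, where $I=I_i\subset[n]$.

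*Small $d$.* If $d\le\sqrt\nu$, fix $\theta$ with $\|\theta\|^2=a\le r^2(1+\nu^{-1/2})$. Lemma 4(b) concludes.

*Large $d$.* Otherwise take $\theta\sim\mathcal N(0,a'I_d/d)$ with $a'=a(1+d^{-1/4})$. Then $\mathbb P(\|\theta\|^2<a)\le e^{-c\sqrt d}$. Given the data and labels outside $I$, the vector $\theta$ is independent of $\eta_I$. Its law is $\mathcal N(\bar\theta,\tau I_d)$ with $\tau=(n-w+d/a')^{-1}$. The centered isotropic Gaussian vector $\bar\theta$ satisfies $\|\bar\theta\|^2\le r^2(1+Cd^{-1/4})$, except with probability $e^{-c\sqrt d}$.

Compare the conditional law $\mathbb P$ of $(\eta_I,X_I)$ with the law $\mathbb Q$ in which $\theta=\bar\theta$. Put $u=w\tau$ and $g=X_I\eta_I/\sqrt w-\sqrt w\,\bar\theta$. Under $\mathbb Q$, the vector $g$ is standard Gaussian, and
$$\log\frac{d\mathbb P}{d\mathbb Q}=\frac{u\|g\|^2}{2(1+u)}-\frac d2\log(1+u)\ge-\frac{du^2}2-\frac u2\big|\|g\|^2-d\big|.$$
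Since $d\tau^2\lesssim r^2/n$, we have $u\sqrt d\lesssim\nu^{-2/5}$. Also $|\|g\|^2-d|\le\sqrt d\,\nu^{1/5}$, except with $\mathbb Q$-probability $2e^{-c\nu^{2/5}}$. So the Bayes error under $\mathbb P$ is at least $1-o(1)$ times that under $\mathbb Q$, less a negligible term. Under $\mathbb Q$ we have the scalar model of strength $\|\bar\theta\|^2$. Monotonicity and Lemma 4(b) conclude. ∎

**Proposition 9.** *If $r^2\asymp\delta$, then $\Psi\ge R(\gamma_*)-o(1)$.*

*Proof.* If $d$ is bounded, then $\alpha/a\to0$, so $\gamma_*\sim r^2$ and Proposition 8 applies. Suppose $d\to\infty$. By Lemma 7(a) and the same inflation of $a$ as above, it suffices to treat the prior $\theta\sim\mathcal N(0,aI_d/d)$.

*Step 1: side information.* Let $\epsilon=1/\log N$. Reveal each label independently with probability $\epsilon\delta$. Also reveal $k$, uniform on $[0,\epsilon n]$, and $V_k$, where $V_t-t\theta$ is an independent standard Brownian motion. Let $\mathcal D$ denote all the data, and put
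$$\bar\theta=\mathbb E[\theta\mid\mathcal D],\quad\bar\eta=\mathbb E[\eta\mid\mathcal D],\quad G=\|\bar\theta\|^2,\quad Q=\|\bar\eta\|^2/n.$$
For any estimator $\hat\eta(X)$, the revealed labels estimate $\langle\hat\eta,\eta\rangle/n$ with mean error at most $(\epsilon N)^{-1/2}$. Orienting $\hat\eta$ by the sign of this estimate shows that
$$\mathbb E\operatorname{err}\ge\tfrac12(1-\mathbb E|\bar\eta_i|)-o(1),\tag{10}$$
where $i$ is uniform on $[n]$.

*Step 2: the posterior mean is stable.* Condition on $i$ and on the set of revealed sites. With probability $1-o(1)$, site $i$ is unrevealed. Let $B$ be the maximal unrevealed interval containing it, and let $w=|B|$. Then $\mathbb Ew^2\lesssim(\epsilon\delta)^{-2}$.

Let $\mathcal D_B(t)$ be the data with $X_B$ deleted and with $V_t$ in place of $V_k$. Put $\bar\theta_B(t)=\mathbb E[\theta\mid\mathcal D_B(t)]$ and $g(t)=\mathbb E\|\bar\theta_B(t)\|^2$. The function $g$ is nondecreasing. Comparison with $3n$ labelled observations gives $g\le3r^2$ on $[0,2n]$. Averaging over $k$,
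$$\mathbb E[g(k+w)-g(k)]\le3r^2w/(\epsilon n).\tag{11}$$

Given $\mathcal D_B(k)$, the labels $\eta_B$ are independent of $\theta$. Revealing $(\eta_B,X_B)$ is therefore equivalent, for $\theta$, to observing $V_{k+w}-V_k$. Write $\bar\theta_B=\bar\theta_B(k)$ and $G_B=\|\bar\theta_B\|^2$. Then (11) gives
$$\mathbb E\|\bar\theta-\bar\theta_B\|^2=o(\delta),\qquad\mathbb E|G-G_B|=o(\delta).\tag{12}$$

The filtering equation gives $g'(t)=\mathbb E\|\operatorname{Cov}(\theta\mid\mathcal D_B(t))\|_F^2$. Applying this with nothing deleted,
$$\mathbb E\|\operatorname{Cov}(\theta\mid\mathcal D)\|_F^2\le3r^2/(\epsilon n)=o(\delta^2).\tag{13}$$

*Step 3: locally, the model is scalar.* In the observation filtration, $V_t$ has drift $\bar\theta_B(t)$. By Girsanov's theorem, replacing this drift on $[k,k+w]$ by $\bar\theta_B(k)$ costs relative entropy at most $\frac w2[g(k+w)-g(k)]$. By (11), the average cost is $O(1/(\epsilon^3N))=o(1)$.

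So, up to $o(1)$ in total variation, $X_j=\eta_j\bar\theta_B+\xi_j$ for $j\in B$. This is the scalar model of strength $G_B$. The ends of $B$ are at distance $\gg1/\delta$ from $i$ in probability, so Lemma 4(b) applies. Together with (12), it gives
$$\tfrac12(1-\mathbb E|\bar\eta_i|)=\mathbb ER(G_B)+o(1),\qquad\mathbb E[f(G)Q]=\mathbb E[f(G)M(G)]+o(1)\tag{14}$$
for all $O(1/\delta)$-Lipschitz $f$ with values in $[0,1]$. The transfer in total variation is valid because $\mathbb E|\bar\eta_i|$ and $\mathbb E[f(G_B)\bar\eta_i^2]$ are the suprema of $\mathbb E[T\eta_i]$ and $\mathbb E[f(G_B)(2T\eta_i-T^2)]$ over statistics $|T|\le1$.

*Step 4: the fixed-point equation.* Fix $\epsilon_0>0$. Take a smooth $f$ as above that vanishes below $\gamma_*+\epsilon_0\delta$ and equals $1$ above $\gamma_*+2\epsilon_0\delta$.

Holding the labels and all noises fixed, the Jacobian of $\bar\theta$ with respect to $\theta$ is
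$$\mathbb E'\big[(\theta'-\bar\theta)\theta'^\top(\langle\eta,\eta'\rangle+k)\big],$$
where $\mathbb E'$ averages over a posterior sample $(\theta',\eta')$. Apply Gaussian integration by parts in $\theta$ to $\mathbb E[f(G)G]=\mathbb E[f(G)\langle\theta,\bar\theta\rangle]$. Then average $\eta$ given $\mathcal D$, and use that $(\theta',\eta',\mathcal D)$ has the law of $(\theta,\eta,\mathcal D)$. The result is
$$\frac\alpha{a^2}\mathbb E[f(G)G]=\frac1a\mathbb E\Big[\zeta\big\{f(G)(\|\theta\|^2-G-Y)+2f'(G)\,Y(G+Y)\big\}\Big],$$
where $\zeta=(\langle\bar\eta,\eta\rangle+k)/n\in[-2,2]$ and $Y=\langle\bar\theta,\theta-\bar\theta\rangle$.

We have $\mathbb E[Y^2\mid\mathcal D]\le G\|\operatorname{Cov}(\theta\mid\mathcal D)\|_F$. Also $a\gtrsim\delta$, $\mathbb EG\lesssim\delta$, and $G\lesssim\delta$ on the support of $f'$. By (13), all terms containing $Y$ are $o(1)$. Moreover, $\mathbb E|\|\theta\|^2/a-1|\to0$ and $\mathbb E[\zeta\mid\mathcal D]=Q+O(\epsilon)$. The right side is thus
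$$\mathbb E[f(G)(1-G/a)Q]+o(1).$$
Jensen's inequality gives $\mathbb E(G/a-1)_+\to0$. Applying (14) to $f(\gamma)(1-\gamma/a)_+$, we may replace $Q$ by $M(G)$. Rearranging,
$$\mathbb E\Big[f(G)M(G)\Big(\frac1{\Theta(G)}-1\Big)\Big]=o(1).$$

By (5) and Lemma 7(a), $M(1/\Theta-1)$ is bounded below by a positive constant on the support of $f$. Hence $\mathbb Ef(G)\to0$. As $\epsilon_0$ is arbitrary, (12) gives $G_B\le\gamma_*+o_{\mathbb P}(\delta)$. Now (10) and (14) finish the proof. ∎

Propositions 8 and 9, with Lemma 7(b), prove the lower bound in Theorem 1 when $r^2\gtrsim\delta$. If $r^2/\delta\to0$, increase $a$ until $r^2=\epsilon\delta$, which can only decrease $\Psi$. Proposition 8, (2) and (5) give $\liminf\Psi\ge(1-\sqrt\epsilon)/2$ for every $\epsilon>0$. Thus $\Psi\to1/2$, as required.

## 4. Finding an optimal direction

From now on $a=\|\theta\|^2$. We build a list of unit vectors, called *candidates*, one of which has $\langle\theta,u\rangle^2$ nearly $\gamma_*$ or larger. Each candidate has a *level* $\ell\in[n]$, and there are $O(\ell)$ candidates at level $\ell$.

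### 4.1 Decoupling left and right multiplication

Let $\sigma\ge1$ and let $W_0$ be a fresh standard Gaussian matrix. Define
$$A=\frac{X+W_0/\sigma}{\sqrt{1+\sigma^{-2}}}=H+W,\qquad A'=\frac{X-\sigma W_0}{\sqrt{1+\sigma^{-2}}}=H+\sigma W'.$$
Here $H=\theta\eta^\top/\sqrt{1+\sigma^{-2}}$, and $W,W'$ are independent standard Gaussian matrices.

An algorithm alternates between unit right queries $v_t\in\mathbb R^n$ and unit left queries $u_t\in\mathbb R^d$, chosen adaptively. Let $V$ and $U$ be the spans of the earlier right and left queries. For new unit directions $v\perp V$ and $u\perp U$, define
$$\mathsf{Right}(v)=P_U^\perp Av+P_UA'v,\qquad\mathsf{Left}(u)=P_V^\perp A^\top u+P_VA'^\top u.$$
General queries are answered by Gram–Schmidt orthogonalization and linearity, using the stored answers.

**Lemma 10.** *There are independent standard Gaussian vectors $g_t\in\mathbb R^d$ and $z_t\in\mathbb R^n$, independent of $\eta$ and of the algorithm's random seed, such that*
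$$\mathsf{Right}(v_t)=Hv_t+G_tb_t+e_t,\qquad\mathsf{Left}(u_t)=H^\top u_t+Z_tb_t'+e_t'.$$
*Here $G_t=(g_1,\dots,g_t)$, $Z_t=(z_1,\dots,z_t)$, the random vectors $b_t,b_t'$ have unit norm, and $\mathbb E\|e_t\|^2,\mathbb E\|e_t'\|^2\le\sigma^2t^2$.*

*Proof.* A new right direction reads $W$ on $U^\perp\otimes v$ and $W'$ on $U\otimes v$. A new left direction reads $W$ on $u\otimes V^\perp$ and $W'$ on $u\otimes V$. Each of these subspaces is determined by the past and is orthogonal to all those previously read from the same matrix.

So, given the past, $g_t=P_U^\perp Wv+P_UW'v$ is standard Gaussian. The answer for the new direction is $Hv+g_t+(\sigma-1)P_Ug_t$. If a query has no new direction, let $g_t$ be an independent dummy vector. Take $b_t$ to be the Gram–Schmidt coefficients of $v_t$. Cauchy–Schwarz and $\dim U\le t$ give the bound on $e_t$. Left queries are treated identically. ∎

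### 4.2 The critical regime

For $20\le\ell\le n/2$, put $\delta'=\ell/n$, $\sigma=\log\log\ell$ and $T=\lceil\log^2\ell\rceil$. Let $\Sigma',\chi',\mathsf m'$ be computed with $\delta'$.

A *run* starts with no stored queries and with $v_1\propto\Sigma'\zeta$, where $\zeta$ is a fresh standard Gaussian vector. For $t\le2T$, it sets
$$u_t\propto\mathsf{Right}(v_t),\qquad y_t=\mathsf{Left}(u_t),\qquad v_{t+1}\propto\begin{cases}\Sigma'y_t,&t\le T,\\ \mathsf m'(\hat\mu_ty_t),&t>T.\end{cases}$$
Here $\propto$ means normalization to unit length. The number $\hat\mu_t$ is the point of the grid $\{j\sqrt{\delta'}/\log\ell:j\ge1\}$ nearest to
$$\big[(y_t^\top\Sigma'y_t/n-1)_+/\chi'\big]^{1/2}.$$
The run outputs $u_{2T}$. We make $\ell$ runs and list their outputs at level $\ell$.

**Proposition 11.** *Suppose $r^2\asymp\gamma_*\asymp\delta$. With probability $1-o(1)$, some candidate at level $\lfloor N\rfloor$ satisfies $\langle\theta,u\rangle^2\ge\gamma_*-o(\delta)$.*

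*Proof.* At this level $\delta'/\delta=1+O(1/N)$ and $\sigma\to\infty$. By Lemma 7(a), we may absorb the factor $(1+\sigma^{-2})^{-1/2}$ into $\theta$. Write
$$x_t=|\langle\eta,v_t\rangle|/\sqrt n,\qquad\mu_t=|\langle\theta,u_t\rangle|.$$

*Step 1: a uniform law of large numbers.* For $0\le\mu\le C\sqrt\delta$, define
$$\Xi_\mu(y)=\Big(\frac{\|\Sigma'^{1/2}y\|}{\sqrt n},\ \frac{\langle\eta,\mathsf m'(\mu y)\rangle}n,\ \frac{\|\mathsf m'(\mu y)\|}{\sqrt n}\Big).$$
By Lemma 4(a), this map is $O(N^{-1/2})$-Lipschitz in $y$. For deterministic $\mu$ and standard Gaussian $z$, we claim that, with $L^1$ errors $O(N^{-c})$,
$$\frac{\eta^\top\Sigma'\eta}{n\chi}\approx1,\qquad\Xi_\mu(\mu\eta+z)\approx\Big(\sqrt{1+\chi\mu^2},\ M(\mu^2),\ \sqrt{M(\mu^2)}\Big).\tag{15}$$

Consider the bounded summands $\eta_i(\Sigma'\eta)_i/\chi$, $\eta_i\mathsf m_i'$ and $(\mathsf m_i')^2$. By Lemma 4(b,c) and geometric summation, we may replace $\delta'$ by $\delta$ and compute each summand on a window of radius $n/\sqrt N$. The $L^1$ error is $O(1/N)$. Away from the ends of $[n]$, the means are $1$, $M(\mu^2)$ and $M(\mu^2)$, to the same accuracy.

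Each windowed summand is invariant under a global sign change. It therefore depends only on the flips and the variables $\eta_jz_j$ in its window. Summands with disjoint windows are independent, so the averages have variance $O(N^{-1/2})$. Finally, $z^\top\Sigma'z-n$ and $\mu\eta^\top\Sigma'z$ have $L^2$ norm $O(n/\sqrt N)$. This proves (15).

Now let $Z$ be an $n\times2T$ standard Gaussian matrix, and condition on $\eta$. For unit $b,b'$, the vectors $Z(b+b')$ and $Z(b-b')$ are independent. Given the first, the difference
$$\Xi_\mu(\mu\eta+Zb)-\Xi_\mu(\mu\eta+Zb')$$
is an odd Lipschitz function of the second. It is thus subgaussian with scale $O(\|b-b'\|/\sqrt N)$. By Dudley's inequality, its supremum over $b,b'$ has mean $O(\sqrt{T/N})$.

There are $O(\log N)$ grid points below $C\sqrt\delta$. So, with probability $1-o(1)$, the second relation in (15) holds with error $o(1)$ simultaneously for all these $\mu$ and all
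$$z=Zb+e,\qquad\|b\|=1,\quad\|e\|=o(\sqrt N).\tag{16}$$

*Step 2: a good seed.* With probability $1-o(1)$, we have $\|\Sigma'\eta\|\ge\eta^\top\Sigma'\eta/\sqrt n\gtrsim\chi\sqrt n$, and all $\ell$ seeds satisfy $\|\Sigma'\zeta\|\le2\sqrt{n\chi}$. The largest of $\ell$ independent standard Gaussians exceeds $\sqrt{\log\ell}$ with probability $1-o(1)$. Hence some run has
$$x_1\ge c\sqrt{(\log N)/N}.$$
Choose such a run using only $\eta$ and the seeds, so that Lemma 10 applies to it.

Put $\omega_t=\sigma^2t^2$. With probability $1-o(1)$, for all $t\le2T$ and all unit $b$, the following quantities are at most $\omega_t$:
$$\|e_t\|,\quad\|e_t'\|,\quad\frac{|\langle\theta,G_tb\rangle|}{\|\theta\|},\quad\big|\|G_tb\|-\sqrt d\big|,\quad\frac{|\langle\Sigma'\eta,Z_tb\rangle|}{\|\Sigma'\eta\|},\quad\delta'\big(\|\Sigma'Z_tb\|-\sqrt{n\chi'}\big)_+.$$
Indeed, each supremum over $b$ has second moment $O(\sigma^2t^2)$. Markov's inequality gives a total failure probability $O(\sigma^{-2})$.

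The component of $\mathsf{Right}(v_t)$ along $\theta$ has length $\sqrt{an}\,x_t+O(\omega_t)$. The orthogonal component has length $\sqrt d+O(\omega_t)$. Since $an\gtrsim N$,
$$\mu_t^2=(1+o(1))\Gamma(x_t^2)\qquad\text{whenever }\omega_t=o(\sqrt N\,x_t).\tag{17}$$
In particular, $\delta x_t^2\lesssim\mu_t^2\lesssim\delta$ under this condition.

*Step 3: escape from zero.* For $t\le T$, under the condition in (17),
$$x_{t+1}\ge\frac{(1-o(1))\mu_tn\chi-2\omega_t\sqrt n/\delta'}{\sqrt n\,\big(\sqrt{n\chi'}+\mu_t\sqrt n/\delta'+2\omega_t/\delta'\big)}\ge(1-o(1))\frac{\sqrt\chi\,\mu_t}{1+3\sqrt\chi\,\mu_t}.$$
For $q\le M(\gamma_*/2)\asymp1$, (5) and Lemma 7(a) give
$$\chi\Gamma(q)/q\ge\Theta(\gamma_*/2)\ge1+\kappa.$$
So there are constants $\kappa',x_0>0$ with $x_{t+1}\ge(1+\kappa')\min(x_t,x_0)$. By induction,
$$\frac{\omega_t}{\sqrt N\,x_t}\lesssim\frac{\sigma^2}{\sqrt{\log N}}+\frac{\omega_{2T}}{\sqrt N}=o(1)$$
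uniformly in $t$. The condition in (17) therefore persists, and $x_{T+1}\ge x_0$.

*Step 4: convergence.* Let $t>T$. Up to sign, $y_t=\mu_t\eta+z$ with $z$ as in (16). Changing $\mu_t$ by $o(\sqrt\delta)$ preserves this form.

Applied at the grid point nearest $\mu_t$, the first coordinate of (15) gives $\hat\mu_t=\mu_t+o(\sqrt\delta)$. Applied at $\hat\mu_t$, the other two coordinates give $x_{t+1}^2=M(\mu_t^2)+o(1)$, as long as $\mu_t^2\ge c\delta$. By (17),
$$\mu_{t+1}^2=(1+o(1))\Gamma(M(\mu_t^2)).$$
For each small fixed $\epsilon>0$, monotonicity of $\Gamma\circ M$ and Lemma 7(a) now give
$$\mu_{t+1}^2\ge\min\{(1+\kappa/2)\mu_t^2,\ \gamma_*-\epsilon\delta\}.$$
Thus $\mu_t^2\ge c\delta$ persists, and $\mu_{2T}^2\ge\gamma_*-\epsilon\delta$. ∎

### 4.3 Stronger signals

Let $P_\ell$ be the projection that averages over $\ell$ consecutive intervals whose lengths differ by at most one. For each $\ell\in[n]$, list the top left singular vector of $XP_\ell$ at level $\ell$.

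We add one more candidate at level $1$. Put $X^\pm=(X\pm W_0)/\sqrt2$, with $W_0$ a fresh standard Gaussian matrix. Let $u_0$ be the top left singular vector of $X^+$, and list $u\propto X\operatorname{sign}((X^-)^\top u_0)$.

**Proposition 12.** *Suppose $s=r^2/\delta\to\infty$. Except with probability $C\exp(-c(n\wedge\nu)^{1/4})$, some candidate of level at most $\nu$ satisfies*
$$\langle\theta,u\rangle^2\ge r^2\big(1-Ce^{-c\Lambda(r^2)}-Cn^{-1/8}\big).$$

*Proof.* Take $\ell=n\wedge\lceil N\sqrt s\rceil$ and $\epsilon=\sqrt{\ell/\nu}\lesssim s^{-1/4}$. Except with probability $e^{-c\nu^{1/4}}$, there are at most $Ns^{1/4}$ flips. Then
$$S^2:=a\|P_\ell\eta\|^2\ge an(1-2s^{-1/4}),$$
and $S^2=an$ if $\ell=n$. Let $\bar v\propto P_\ell\eta$. Except with probability $Ce^{-\ell}$,
$$\big\|P_\ell X^\top XP_\ell-dP_\ell-S^2\bar v\bar v^\top\big\|\le C(S\sqrt\ell+\sqrt{d\ell}+\ell)\le C\epsilon S^2,$$
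and the noise in $P_\ell X^\top\theta$ has norm at most $C\sqrt{a\ell}$. By Davis–Kahan, the top eigenvector $v$ is within $C\epsilon$ of $\pm\bar v$. Therefore
$$|\langle\theta,Xv\rangle|\ge\sqrt a\,S(1-C\epsilon),\qquad\|Xv\|^2\le d+S^2(1+C\epsilon).$$
The candidate $u\propto Xv$ thus has $\langle\theta,u\rangle^2\ge r^2(1-Cs^{-1/4})$. This suffices if $r$ is bounded.

If $r\to\infty$, the same argument for $X^+$ with $\ell=n$ gives $\langle\theta,u_0\rangle^2\ge cr^2$. The noise in $X^-$ is independent of $u_0$. By Hoeffding's inequality, except with probability $e^{-2\sqrt n}$, the vector $v=\operatorname{sign}((X^-)^\top u_0)/\sqrt n$ is within
$$\epsilon'=C(e^{-cr^2}+n^{-1/8})$$
of $\pm\eta/\sqrt n$. Except with probability $Ce^{-c\sqrt n}$, the noise matrix $W$ of $X$ satisfies $|\theta^\top W\eta|\le\sqrt a\,n^{3/4}$ and $\|W^\top\theta\|\le2\sqrt{an}$, and also
$$\|X\eta\|/\sqrt n\le\sqrt{an+d}+n^{1/4},\qquad\|X\|\le C\sqrt{an+d}.$$
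Since $a\ge1$, it follows that $|\langle\theta,Xv\rangle|\ge a\sqrt n(1-C\epsilon')$ and $\|Xv\|\le\sqrt{an+d}\,(1+C\epsilon')$.

The better of the two candidates has relative deficit at most $C\min(s^{-1/4},\epsilon')$, which proves the claim. ∎

## 5. The estimator

### 5.1 Two calibration tools

Let $y=\mu\eta+z$ be a scalar sample of length $h$. Define
$$\mathcal E(y)=\max_{\ell\le h}\big\{\|P_\ell y\|^2-\ell-\ell^{2/3}\big\}.$$

**Lemma 13.** *For $t\ge\max(h\mu^2,h\delta,1)$, we have $|\mathcal E(y)-h\mu^2|\le Ct^{4/5}$, except with probability $Ce^{-ct^{1/3}}$.*

*Proof.* Noncentral chi-square concentration gives
$$\big|\|P_\ell y\|^2-\ell-\mu^2\|P_\ell\eta\|^2\big|\le\ell^{2/3}+t^{2/3},$$
except with probability $2e^{-c(\ell+t)^{1/3}}$. Summing over $\ell$ gives the upper bound on $\mathcal E$. For the lower bound, take $\ell=h\wedge\lceil t^{6/5}\rceil$. Except with probability $e^{-ct}$ there are at most $2t$ flips, and then $\mu^2(h-\|P_\ell\eta\|^2)\le4t^{4/5}$. ∎

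**Lemma 14.** *Suppose $h\delta\gtrsim L^{9/10}\to\infty$ and $\mu^2\gtrsim\delta$. From $y$, $L$ and a number $\hat\gamma=\mu^2(1+O(L^{-1/6}))$, one can compute $\hat\delta\le1/2$ such that $\hat\delta=\delta(1+O(1/\log L))$, except with probability $e^{-\sqrt L}$.*

*Proof.* Put $\tau=1/\log L$. Consider the powers of two $k\ge\max(2,\tau^2/\hat\gamma)$, and let $k_0$ be the smallest. Let $A_k$ be the average of the squared means of $y$ over $\lfloor h/k\rfloor$ disjoint blocks of length $k$. Put
$$D_k=1-\frac{A_k-1/k}{\hat\gamma},\qquad c_k=\frac{2(k^2-1)}{3k}.$$
Stop at the first $k$ with $D_k\ge\tau$, and output $\hat\delta=\min(D_k/c_k,1/2)$.

Let $f_k=k^{-2}\sum_{i,j\le k}(1-\rho^{|i-j|})$. Then $f_2=c_2\delta$. For $2\le k\le1/\delta$, we have $f_k\asymp k\delta$ and $f_k=c_k\delta(1+O(k\delta))$.

The squared block means are i.i.d., with mean $\mu^2(1-f_k)+1/k$ and subexponential norm $O(\mu^2/\tau^2)$. Bernstein's inequality and a union bound give, with the stated probability,
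$$D_k=f_k+O(L^{-1/6})\qquad\text{for all dyadic }k_0\le k\le1/\delta.$$
If $k_0>2$, then $k_0\delta\lesssim\tau^2$, so we do not stop at $k_0$. In all cases we stop by the largest dyadic $k\le1/\delta$. At the stopping value $f_k\ge\tau/2$, and either $k=2$ or $k\delta\lesssim\tau$. Both cases give the claim. ∎

### 5.2 Construction

Put $J=\lceil L^{1/10}\rceil$ and $K=L^{1/11}$. Split $[n]$ into $J$ consecutive segments whose lengths differ by at most one. We write $h\asymp n/J$ for the length of the segment in use. For each segment $j$, do the following. Whenever a step is undefined, its output is arbitrary.

1. **Candidates.** Take segments $4,\dots,J-2$, except $j-1,j,j+1$. They form at most two intervals. Multiply the data in each interval by an independent random sign. Concatenate them with each of the two relative signs, and compute the candidates of Section 4 for both concatenations.

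2. **Selection.** Use segment $2$ if $j>J/2$, and segment $J-1$ otherwise. Let $y^u$ be its projection on $u$. Let $u_j$ maximize $\mathcal E(y^u)-\sqrt{\operatorname{level}(u)}$ over the candidates, and put $\hat\gamma_j=\mathcal E(y^{u_j})/h$.

3. **Flip probability.** Project segment $3$ (if $j>J/2$) or segment $J$ (otherwise) on $u_j$, and obtain $\hat\delta_j$ from Lemma 14. If $\delta$ is known, put $\hat\delta_j=\delta$ instead.

4. **Labels.** For each $i$ in segment $j$, project on $u_j$ the observations within distance $w=\lfloor K/\hat\gamma_j\rfloor$ of $i$. Apply the scalar Bayes rule with parameters $(\hat\gamma_j,\hat\delta_j)$.

5. **Orientation.** Project segment $1$ on the two vectors
$$\tfrac12\sqrt{\hat\gamma_j\wedge\hat\gamma_1}\,\big(u_j/\sqrt{\hat\gamma_j}\pm u_1/\sqrt{\hat\gamma_1}\big),$$
which have norm at most one. Add independent Gaussian noise to restore unit noise variance. Reverse the labels of segment $j$ if the minus sign gives the larger value of $\mathcal E$.

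There are $O(n^2)$ candidates per segment, so the running time is polynomial in $n$ and $d$.

### 5.3 Proof of the upper bounds

We prove (1) along any sequence with $N,L\to\infty$, in two cases: either $L\le N$, or $\delta$ is known and $L\le n\wedge\nu$. Since the sequence is arbitrary, the bound is uniform.

If $\gamma_*/\delta\to0$, then $R(\gamma_*)\to1/2$ and (1) is trivial. So assume $\gamma_*\gtrsim\delta$. In both cases $L\lesssim n\wedge\nu$. We may assume that either $r^2\asymp\delta$ (the *critical* regime) or $r^2/\delta\to\infty$ (the *strong* regime). Call a probability *negligible* if it is $o(1)$ in the critical regime, or $O(e^{-K})$ in the strong regime. Such terms are absorbed in (1).

*Independence.* Disjoint intervals of data, multiplied by independent random signs, are independent samples from the model. This remains true if one interval is left unmultiplied. The statistics in steps 2, 3 and 5 are invariant in law under negating the segment used. Hence each of steps 2–5 sees a sample independent of the directions and parameter estimates it uses.

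*Candidates.* The training length is $n(1-O(1/J))$. One of the two concatenations has no flip at the junction. Its law is that of the model conditioned on an event of probability at least $1/2$.

Apply Propositions 11 and 12 and Lemma 7(a). Except with negligible probability, some candidate $u_*$ of level $O(\nu)$ has $\langle\theta,u_*\rangle^2\ge\gamma_0$, where
$$\gamma_0=\begin{cases}\gamma_*-o(\delta)&\text{in the critical regime},\\ r^2\big(1-Ce^{-c\Lambda(r^2)}-CL^{-1/10}\big)&\text{in the strong regime}.\end{cases}$$
In both regimes $\gamma_0\asymp r^2$, and
$$R(\gamma_0)\le(1+o(1))R(\gamma_*)+Ce^{-cK}.\tag{18}$$
In the critical regime this is Lemma 7(a). In the strong regime, use Lemma 5(b) if $\Lambda(r^2)\le K$, and Lemma 5(a) otherwise.

*Selection.* Put $\tau=L^{-1/6}$ and $t_0=h(r^2+\delta)\gtrsim\nu^{9/10}$. For a candidate $u$ of level $\ell_u$, let $E_u=h\langle\theta,u\rangle^2$. Apply Lemma 13 with $t=E_u+\sqrt{\ell_u}+t_0$. The failure probabilities sum to at most $Ce^{-ct_0^{1/3}}$, which is negligible. Off this event, for all candidates,
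$$|\mathcal E(y^u)-E_u|\le\tau\big(E_u+\sqrt{\ell_u}+t_0\big).$$
We have $E_{u_*}\gtrsim t_0$ and $\sqrt{\ell_{u_*}}\lesssim t_0^{5/9}=o(\tau t_0)$. The winner $u=u_j$ therefore satisfies
$$(1-C\tau)E_{u_*}\le(1+\tau)E_u-(1-\tau)\sqrt{\ell_u}+\tau t_0.$$
This gives $E_u\ge(1-C\tau)E_{u_*}$ and $\sqrt{\ell_u}+t_0\lesssim E_u$.

Write $\gamma=\langle\theta,u_j\rangle^2$ and absorb the factor $1-C\tau$ into $\gamma_0$. Using Lemma 14 if $\delta$ is unknown, we get, except with negligible probability,
$$\gamma\ge\gamma_0,\qquad\hat\gamma_j=\gamma(1+O(\tau)),\qquad\hat\delta_j=\delta(1+o(1)).\tag{19}$$

*Labels.* Condition on $(u_j,\hat\gamma_j,\hat\delta_j)$ satisfying (19), and put $s_j=\operatorname{sign}\langle\theta,u_j\rangle$. Since $w\lesssim nK/L=o(h)$, each window lies within segments $j-1,j,j+1$. Its projection is exactly a scalar model of strength $\gamma$ with labels $s_j\eta$.

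Let $p_i$ be the Bayes error at $i$ for this window. Our rule has error at most
$$(1+o(1))p_i+3e^{-K/2}.$$
If $w=0$, it is the Bayes rule. If $w\ge1$, apply (4) with $s=O(\tau\sqrt K)$ and $t=\sqrt K$ to pass to strength $\hat\gamma_j$, noting that $\tau K\to0$. At that strength, Lemma 4(c) shows that our rule differs from the Bayes rule only when the posterior odds are $1+o(1)$. Its error is thus within a factor $1+o(1)$ of optimal. Apply (4) again to return to strength $\gamma$.

By Lemma 4(b),
$$p_i\le R(\gamma)+\beta^i+\beta^{n+1-i}+2e^{-K/3}.$$
For $i\in\{1,n\}$ we use $p_i\le\bar\Phi(\sqrt\gamma)$ instead. By Lemma 5(a),
$$\bar\Phi(\sqrt\gamma)+\sum_{i\ge2}\beta^i\lesssim\frac{\bar\Phi(\sqrt\gamma)}{\gamma\wedge1}\lesssim\frac{R(\gamma)}\delta=o(nR(\gamma)).$$
The bounds on $p_i$ decrease with $\gamma$, so we may evaluate them at $\gamma_0$. Averaged over all sites, the error relative to the labels $s_j\eta$ is thus at most $(1+o(1))R(\gamma_0)+Ce^{-K/3}$, plus a negligible term.

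*Orientation.* Suppose (19) holds for segments $j$ and $1$. In step 5, the choice of sign equal to $s_js_1$ has squared signal $(1+o(1))(\hat\gamma_j\wedge\hat\gamma_1)$. The other has squared signal $o(\hat\gamma_j\wedge\hat\gamma_1)$. By Lemma 13, segment $j$ is oriented as $s_1\eta$, except with negligible probability.

Finally, $\operatorname{err}$ is at most the average of $\mathbf 1\{\hat\eta_i\ne s_1\eta_i\}$. Each term involves only two segments, so no union bound over $j$ is needed. With (18), this proves (1), and hence Theorem 2.

For Theorem 1, the case $r^2/\delta\to0$ is trivial. Otherwise use the known $\delta$ and $L=n\wedge\nu$, evaluated at the boundary of the parameter class. Both $\nu$ and $\gamma_*$ are nondecreasing in $\|\theta\|$, so (1) holds over the whole class with the boundary value of $\gamma_*$. Since $\Lambda(r^2)\le L^{o(1)}$, Lemma 5(a) gives
$$e^{-L^{1/12}}=o(R(r^2))=o(R(\gamma_*)).$$
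Together with Section 3, this proves Theorem 1. ∎

## 6. Proof of Corollary 3

**(a)** By Theorem 1, (2) and (5), $\limsup\Psi<1/2$ if and only if $\gamma_*\gtrsim\delta$. If this holds, then $a\ge\gamma_*\gtrsim\delta$. Letting $t\to0$ in (9) also gives $\lambda\ge1+M(\gamma_*)/6$. Conversely, (5) gives
$$\frac1{\Theta(\gamma)}\le\frac\gamma a+\frac{1+\gamma/\delta}\lambda.$$
Under the stated conditions, this is below $1$ at $\gamma=c\delta$ for a small constant $c>0$.

**(b)** By (7), $R=\frac12(1-\mathbb E\max(|x|,|x'|))$, where $x,x'$ are independent with law $x_\gamma$. By (8), this law is stationary for the following step: run the posterior-mean diffusion $dx=(1-x^2)\,dB$ for time $\gamma/2$, multiply by $\rho$, and run the diffusion again for time $\gamma/2$.

Let $\gamma\to0$ and $\gamma/\delta\to s$. By Taylor expansion, the one-step generator divided by $\gamma$ converges uniformly, on each smooth test function, to
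$$\tfrac12(1-x^2)^2f''-(2/s)\,xf'.$$
By Echeverría's theorem [16], every limit of the stationary laws is invariant for this diffusion. Its unique invariant law is its normalized speed measure, which is the stated density. This is the classical stationary law of Wonham's filter [17].

**(c)** By Lemma 7(b), take $\gamma=r^2$. Then $\gamma\to0$ and $s=\gamma/\delta\to\infty$. Put $v=1-x^2$ and $U=sv$. The diffusion part of the step has generator
$$\mathcal Af=2U^2(1-v)f''-Uvf'.$$
Multiplication by $\rho$ increases $U$ by $4\gamma(1-\delta)(1-v)$. For $f=(1+U)^{3/4}$,
$$\mathcal Af\le-\tfrac38U^2(1+U)^{-5/4}\le C-cf,$$
and the jump increases $f$ by at most $3\gamma$. Stationarity gives $\mathbb EU^{3/4}\le C$.

The laws of $U$ are therefore tight. As in (b), they converge to the unique invariant law of the generator $2U^2f''+4f'$. This is the law of $2/E$, where $E$ is standard exponential.

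For independent copies, $\min(U,U')^{3/2}\le(UU')^{3/4}$, which gives uniform integrability. Since $(1-|x|)/2=U/(2s(1+|x|))$ and $|x|\to1$ in probability,
$$sR\to\tfrac12\,\mathbb E\frac1{\max(E,E')}=\int_0^\infty\frac{e^{-t}-e^{-2t}}t\,dt=\log2.$$

**(d)** Let $\varphi$ be the Gaussian density. The Bayes error when $\eta_{-1}$ and $\eta_1$ are revealed is
$$B(\gamma)=\delta(1-\delta)\Big[2\bar\Phi(\sqrt\gamma)+e^{-\gamma/2}\int\varphi(y)e^{-|\sqrt\gamma y+\vartheta|}\,dy\Big].$$
As $\gamma\to\infty$, the integral is $2\gamma^{-1/2}\big(\varphi(\vartheta/\sqrt\gamma)+O(\gamma^{-1/2})\big)$. Thus, uniformly in $\delta$,
$$B(\gamma)\sim2\delta(1-\delta)\big(1+e^{-\vartheta^2/(2\gamma)}\big)\bar\Phi(\sqrt\gamma).$$

Clearly $R\ge B$. For the converse, reveal $\eta_{\pm k}$ and take the most probable path between them. Suppose it errs at $0$, and let $I\ni0$ be its maximal run of errors. The log-posterior is additive over separated runs, so flipping the true labels on $I$ does not decrease the posterior weight. For a fixed $I$ of length $l$, this event has probability $B(l\gamma)$. Letting $k\to\infty$ and using Lemma 4(b),
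$$R(\gamma)\le\sum_{l\ge1}l\,B(l\gamma)=(1+o(1))B(\gamma).$$
Theorem 1 and Lemma 7(b) give (d).

**(e)** If $r$ is bounded, then $n\Psi\gtrsim N\to\infty$ by Lemma 5(a) and monotonicity of $R$. If $r\to\infty$, then (d) gives $n\Psi\asymp Ne^{-r^2/2}/r$. This tends to zero exactly when $r^2-2\log N+\log\log N\to+\infty$. ∎
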